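\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\zi}{\zeta^{\triangleleft}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Real}{Re}

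\begin{document}

\title[Ideal growth in amalgamated powers: a short proof]
{A short proof of the Bauer--Schein theorem on ideal growth in amalgamated powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an algebra of nilpotency class two over a compact discrete valuation
ring with $q$ residue classes. Bauer and Schein showed that, in characteristic
zero and in large characteristic, one rational function in $q$, $q^m$, $q^{-s}$,
and $q^{-ms}$ describes the ideal zeta functions of all the amalgamated powers
$L^{\ast m}$, up to an explicit factor. We give a short proof of this theorem,
of its uniform version over $\Z$, and of the extensions of both to quiver
representations. A sum over sublattices of the derived subring alone expresses
the zeta function as an integral over a full matrix space, which we evaluate
directly by principalization of ideals. No model theory and no earlier
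rationality theorem is used. We also correct a supplementary claim about the
bound on the residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Amalgamated powers}
Throughout, $A$ denotes a compact discrete valuation ring with fraction field
$F$, uniformizer $\pi$, valuation $\ord$, and residue field $k$ of
cardinality~$q$. We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and
$[n]=\{1,\dots,n\}$.

An \emph{algebra} over $A$ or $\Z$ is a free module $L$ of finite rank with a
bilinear product $[\ ,\,]$. It has \emph{class at most two} if the span $[L,L]$
of all products annihilates $L$ from both sides. Following Grunewald, Segal, and
Smith~\cite{GSS}, one attaches to an $A$-algebra $L$ the series
$\zi_L(s)=\sum_I[L:I]^{-s}$, where $I$ ranges over the two-sided $A$-ideals of
finite index. When the product is zero, this is
\[
\zi_{A^n}(s)=\prod_{i=0}^{n-1}(1-q^{i-s})^{-1},\qquad \Real s>n-1 .
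\]
The \emph{amalgamated power} $L^{\ast m}$ is the quotient of $L^m$ in which the
$m$ copies of $[L,L]$ are identified. The model case is the Heisenberg Lie
algebra $\mathcal H$ over $A$, for which
\begin{equation}\label{equ:heisenberg}
\zi_{\mathcal H^{\ast m}}(s)=\zi_{A^{2m}}(s)\,\bigl(1-q^{2m-(2m+1)s}\bigr)^{-1}.
\end{equation}
Bauer and Schein~\cite{BS} proved that in class two the dependence on $m$ is
always of this kind.

Call a rational function in $X,Y_0,Y_1,\dots$ \emph{standard} if it is an
element of $\Q[X^{\pm1},Y_0,Y_1,\dots]$ divided by a product of non-zero factors
$1-X^bY_0^{a_0}Y_1^{a_1}\cdots$ with $b\in\Z$ and $a_i\in\N_0$. For a formula
$\psi$ in the language of rings with $g$ free variables, let
$\psi(k)\subseteq k^g$ be its set of solutions. The following are Theorems~1.1
and~1.2 of~\cite{BS}.

\begin{thm}\label{thm:local}
For all $n,d\in\N$ there is a bound $M_{n,d}\in\N$ with the following property.
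Suppose that $\operatorname{char}A$ is zero or at least $M_{n,d}$, and let $L$
be an $A$-algebra of class at most two with $L/[L,L]\simeq A^n$ and
$[L,L]\simeq A^d$. Then there is a standard function $W_L(X,Y_0,Y_1,Y_2)$ such
that, whenever $m\in\N$ and $\Real s>mn+d$,
\[
\zi_{L^{\ast m}}(s)=\zi_{A^{mn}}(s)\,W_L(q,q^m,q^{-s},q^{-ms}).
\]
\end{thm}

\begin{thm}\label{thm:main}
Let $L$ be a $\Z$-algebra of class at most two with $L/[L,L]\simeq\Z^n$ and
$[L,L]\simeq\Z^d$. There are $r,g,M\in\N$, standard functions $W_1,\dots,W_r$,
and $g$-ary formulae $\psi_1,\dots,\psi_r$ such that, whenever
$\operatorname{char}k\ge M$, $m\in\N$, and $\Real s>mn+d$,
\[
\zi_{(L\otimes A)^{\ast m}}(s)=\zi_{A^{mn}}(s)
\sum_{i=1}^r|\psi_i(k)|\,W_i(q,q^m,q^{-s},q^{-ms}).
\]
\end{thm}

\subsection{Comparison with earlier work}
The proof in~\cite{BS}, the only one known to us, sums over pairs of lattices,
one in $L/[L,L]$ and one in $[L,L]$. It isolates the dependence on $m$ by a
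lemma on sums of projections of lattices \cite[Lemma~2.3]{BS} and uses good
bases to pass to an integral over a definable set. It then draws on three
model-theoretic results: rectilinearization~\cite{CL} in characteristic zero,
uniform rationality of definable integrals~\cite{BDOP,BGS} for
Theorem~\ref{thm:main}, and rationality for definable equivalence
relations~\cite{HMR,Ngu} in positive characteristic.

We fix only the lattice $\Gamma\le[L,L]$. Let $Z(\Gamma)/\Gamma$ be the center
of $L/\Gamma$. The center of $L^{\ast m}/\Gamma$ consists of the elements all of
whose $m$ components lie in $Z(\Gamma)$, and this gives at once
\begin{equation}\label{equ:key}
\zi_{L^{\ast m}}(s)=\zi_{A^{mn}}(s)\sum_{\Gamma\le[L,L]}
\bigl[[L,L]:\Gamma\bigr]^{mn-s}\,[L:Z(\Gamma)]^{-ms}.
\end{equation}
So the lemma on projections is not needed. Moreover, $\Gamma$ is subject to no
condition and both indices are given by minors. The sum is therefore an
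integral over \emph{all} $d\times d$ matrices over $A$, and a single
computation with geometric series treats all three cases. The only deep input
is Hironaka's theorem in characteristic zero.

The ingredients are classical; our contribution is to observe that they
suffice. For $m=1$ and Lie rings, \eqref{equ:key} is \cite[Lemma~6.1]{GSS} in
its original form, and we follow its proof. Voll~\cite{Voll} combined that lemma
with minors and principalization to obtain functional equations. Resolution of
singularities was applied to subgroup growth earlier by du~Sautoy and
Grunewald~\cite{dSG}. Counting lattices by integration over a matrix ring is
familiar from~\cite{BR}. Propositions~\ref{pro:rationality}
and~\ref{pro:uniformity}, which we prove in full, follow the methods of
Igusa~\cite{Igu} and Denef~\cite{Den}, extended to ideals in~\cite{VZG}. That
Igusa's method works in positive characteristic once a resolution is available
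is noted in \cite[\S4.3.4]{Ros}. The existence of principalizations in large
characteristic is known even with effective bounds~\cite{BGMW}; a Noetherian
induction is enough here.

\subsection{Quiver representations}\label{sec:quivers}
As in~\cite{BS}, we work with the more general zeta functions of Lee and
Voll~\cite{LV}. Let $Q=(V,E)$ be a finite quiver in which the edge $e$ runs from
$t(e)$ to $h(e)$.

\begin{dfn}
An \emph{admissible representation} $\bL$ of $Q$, over $A$ or $\Z$, consists of
modules $L_v=L_{v,1}\oplus L_{v,2}$, with $L_{v,1}$ and $L_{v,2}$ free of finite
ranks $n_v$ and $d_v$, and linear maps $f_e\colon L_{t(e),1}\to L_{h(e),2}$,
extended by zero on $L_{t(e),2}$. Its \emph{rank vector} is
$\bn=(n_v,d_v)_{v\in V}$. Over $A$, its zeta function is
\[
\zeta_{\bL}(\bs)=\sum_{(\Lambda_v)}\ \prod_{v\in V}[L_v:\Lambda_v]^{-s_v},
\]
summed over the \emph{subrepresentations}: the families of finite-index
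submodules $\Lambda_v\le L_v$ with $f_e(\Lambda_{t(e)})\le\Lambda_{h(e)}$ for
all $e$. The \emph{amalgamated power} $\bL^{\ast m}$ has the module
$L_{v,1}^m\oplus L_{v,2}$ at $v$, and has $m$ maps $f_{e,1},\dots,f_{e,m}$ in
place of each $f_e$. The map $f_{e,i}$ applies $f_e$ to the $i$-th component in
$L_{t(e),1}^m$.
\end{dfn}

Below, standard functions have the variables $X$, $Y_0$, and
$(Y_{1,v},Y_{2,v})_{v\in V}$.

\begin{thm}\label{thm:quiver.local}
For each $Q$ and $\bn$ there is a bound $M_{\bn}\in\N$ with the following
property. If $\operatorname{char}A$ is zero or at least $M_{\bn}$, and $\bL$ is
an admissible $A$-representation of $Q$ with rank vector $\bn$, then there is a
standard function $W_{\bL}$ such that
\[
\zeta_{\bL^{\ast m}}(\bs)=\Bigl(\prod_{v\in V}\zi_{A^{mn_v}}(s_v)\Bigr)
W_{\bL}\bigl(q,q^m,(q^{-s_v},q^{-ms_v})_{v}\bigr)
\]
whenever $m\in\N$ and $\Real s_v>mn_v+d_v$ for all $v$.
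\end{thm}

\begin{thm}\label{thm:quiver.main}
Let $\bL$ be an admissible $\Z$-representation of $Q$ with rank vector $\bn$.
There are $r,g,M\in\N$, standard functions $W_1,\dots,W_r$, and quantifier-free
$g$-ary formulae $\psi_1,\dots,\psi_r$ such that
\[
\zeta_{(\bL\otimes A)^{\ast m}}(\bs)=
\Bigl(\prod_{v\in V}\zi_{A^{mn_v}}(s_v)\Bigr)
\sum_{i=1}^r|\psi_i(k)|\,W_i\bigl(q,q^m,(q^{-s_v},q^{-ms_v})_{v}\bigr)
\]
whenever $\operatorname{char}k\ge M$, $m\in\N$, and $\Real s_v>mn_v+d_v$ for
all $v$. These data can be chosen so that the identity also holds for every $A$
with $\operatorname{char}A\ge M_{\bn}$.
\end{thm}

These are Theorems~1.11 and~1.12 of~\cite{BS}, with one difference. The last
sentence of \cite[Theorem~1.12]{BS} asserts that the bound $M$ on the
\emph{residue} characteristic can be made to depend only on $Q$ and $\bn$. We do
not prove this, because it is false; see Remark~\ref{rem:counterexample}. The
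last sentence of Theorem~\ref{thm:quiver.main} takes its place.
Theorems~1.1, 1.2, and~1.11 of~\cite{BS} are unaffected.

\begin{rem}\label{rem:dictionary}
Theorems~\ref{thm:local} and~\ref{thm:main} are special cases. Given an algebra
$L$ as in either of them, put $L_2=[L,L]$ and write $L=L_1\oplus L_2$. Left and
right multiplication by the elements of a basis of $L_1$ define an admissible
representation $\bL$, with rank vector $(n,d)$, of the quiver with one vertex
and $2n$ loops. The finite-index ideals of $L^{\ast m}=L_1^m\oplus L_2$ are
exactly the subrepresentations of $\bL^{\ast m}$, and the construction commutes
with extension of scalars from $\Z$ to $A$.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:preliminaries} evaluates a class of integrals, first over one
ring $A$ and then uniformly. Section~\ref{sec:proof}, which contains everything
specific to amalgamated powers, shows that $\zeta_{\bL^{\ast m}}$ is such an
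integral and deduces Theorems~\ref{thm:quiver.local}
and~\ref{thm:quiver.main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Monomializations}
Let $R$ be a Noetherian ring and let $x=(x_1,\dots,x_N)$ be variables. A
\emph{system} over $R$ is a finite family of pairs $(P_j,J_j)$, where $J_j$ is
an ideal of $R[x]$ and $P_j\in J_j$, such that the coefficients of
$P=\prod_jP_j$ generate the unit ideal of $R$.

\begin{dfn}
A \emph{monomialization} of a system is a projective morphism
$\sigma\colon\cY\to\Aff^N_R$ that is an isomorphism over $\{P\ne0\}$, together
with a finite cover of $\cY$ by affine open \emph{charts}. Each chart $U$
carries an \'etale morphism $y=(y_1,\dots,y_N)\colon U\to\Aff^N_R$ and vectors
$b,a_j,c_j\in\N_0^N$ such that, as ideals of $\cO(U)$,
\begin{equation}\label{equ:monomial}
(\Jac)=(y^b),\qquad J_j\,\cO(U)=(y^{c_j}),\qquad
(\sigma^*P_j)=(y^{a_j+c_j}).
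\end{equation}
Here $\Jac=\det(\partial\sigma/\partial y)$ and $y^b=y_1^{b_1}\cdots y_N^{b_N}$.
\end{dfn}

Systems and their monomializations are preserved by every base change
$R\to R'$. We use Hironaka's theorem in the following form
(\cite{Hir}; see \cite[Theorem~3.21]{Kol}).

\begin{quote}
\emph{Let $K$ be a field of characteristic zero and $I$ a non-zero ideal of
$K[x]$. There are a smooth variety $\cY$ and a projective birational morphism
$\cY\to\Aff^N_K$, an isomorphism outside the zero locus of $I$, such that at
each closed point $w\in\cY$ the ideal $I\cO_{\cY,w}$ is generated by a monomial
in a regular system of parameters.}
\end{quote}

\begin{lem}\label{lem:existence}
Let a system over a Noetherian ring $R$ be given.
\begin{enumerate}
\item If $R$ is a domain of characteristic zero, then the system has a
monomialization over $R[1/u]$ for some non-zero $u\in R$.
\item There is $M\in\N$ such that, for every homomorphism from $R$ to a field
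$K$ of characteristic zero or at least $M$, the system has a monomialization
over $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Hironaka's theorem over the fraction field $K$ of $R$ to
$I=\prod_jP_jJ_j$, whose zero locus is $\{P=0\}$. At a closed point $w$, the
parameters $y_i$ are prime elements of the factorial local ring $\cO_{\cY,w}$,
and they are \'etale coordinates because $\operatorname{char}K=0$. Every ideal
factor of $I\cO_{\cY,w}$ is invertible, hence principal, hence generated by a
monomial. This gives the last two equalities of~\eqref{equ:monomial} at $w$,
with $a_j\in\N_0^N$ because $P_j\in J_j$. The first holds because $\Jac$
vanishes only where $\sigma^*P$ does. All of this persists on an affine
neighborhood of $w$, so we have a monomialization over $K$.

It involves finitely many schemes and morphisms of finite type and finitely
many identities between functions. These are defined over some $R[1/u]$. After
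inverting one more element, the morphisms that are projective, \'etale, open
immersions, surjective, or isomorphisms over $K$ are so over $R[1/u]$; see
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}.

(2) By Noetherian induction we may assume the claim for all proper quotients of
$R\neq0$. If $uu'=0$ with $u,u'\ne0$, then every map to a field factors through
$R/(u)$ or $R/(u')$, and we are done. If $R$ is a domain of characteristic
$p>0$, the claim is vacuous for $M=p+1$. Otherwise take $u$ as in~(1). Every
map to a field factors through $R[1/u]$ or $R/(u)$, and both cases are known.
\end{proof}

\subsection{A rationality result}
Consider a system over $A$. For $x\in A^N$ outside the null set $\{P=0\}$, put
\[
\Phi_j(x)=\ord P_j(x)-\min_{G\in J_j}\ord G(x)\ \in\N_0 .
\]
The minimum may be taken over any set of generators of $J_j$. For complex
numbers $T_j$ with $0<|T_j|\le1$, define the absolutely convergent integral
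\[
\cI_A(\bT)=\int_{A^N}\prod_jT_j^{\Phi_j(x)}\,dx ,
\]
where $dx$ is the Haar measure giving $A^N$ volume one. We use two facts of
non-Archimedean calculus, valid in any characteristic
\cite[Chapter~2 and \S7.4]{Igu}. An \'etale morphism is locally bianalytic on
$F$-points, and a bianalytic map between open subsets of $F^N$ scales the
measure by the absolute value of its Jacobian.

Suppose that the system has a monomialization over $F$, and let
$\Omega\subseteq\cY(F)$ be the preimage of $A^N$. It is open in $\cY(F)$, and it
is compact because it is closed in some $\PP^{N'}(F)\times A^N$. A \emph{box} in
a chart $U$ is an open set $\Delta\subseteq\Omega\cap U(F)$ that $y$ maps
bijectively onto a product $\prod_i(\eta_i+\pi^\lambda A)$, with $\eta_i\in F$
and $\lambda\in\Z$, and on which
\begin{equation}\label{equ:box}
\ord\Jac=\kappa_0+\sum_ib_i\ord y_i,\qquad
\Phi_j\circ\sigma=\kappa_j+\sum_ia_{ji}\ord y_i
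\end{equation}
wherever $y_1\cdots y_N\ne0$, for some constants $\kappa_0,\kappa_j\in\Z$.

Attach to the chart the monomials
\[
\rho_i(X,\bT)=X^{-1-b_i}\prod_jT_j^{a_{ji}},\qquad i\in[N].
\]
Outside $\{\sigma^*P=0\}$, which is null in each box, $\sigma$ maps $\Omega$
bianalytically onto $A^N\setminus\{P=0\}$. So if $\Omega$ is a finite disjoint
union of boxes, then $\cI_A$ is the sum over these boxes of
\begin{equation}\label{equ:contribution}
q^{-\kappa_0}\prod_jT_j^{\kappa_j}\ \prod_{i=1}^N
\int_{\eta_i+\pi^\lambda A}(q\rho_i)^{\ord y_i}\,dy_i ,
\end{equation}
where $\rho_i=\rho_i(q,\bT)$. Since $|\rho_i|\le q^{-1}$, we have
\begin{equation}\label{equ:geometric}
\int_{\eta_i+\pi^\lambda A}(q\rho_i)^{\ord y_i}\,dy_i=
\begin{cases}
q^{-\lambda}(q\rho_i)^{\ord\eta_i}&\text{if }\eta_i\notin\pi^\lambda A,\\[2pt]
(1-q^{-1})\,\rho_i^{\lambda}/(1-\rho_i)&\text{if }\eta_i\in\pi^\lambda A.
\end{cases}
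\end{equation}

\begin{pro}\label{pro:rationality}
If a system over $A$ has a monomialization over $F$, then $\cI_A(\bT)$ is an
element of $\Q[\bT]$ divided by a product of factors $1-\rho_i(q,\bT)$ attached
to the charts.
\end{pro}

\begin{proof}
Work in a chart $U$. Since $y$ is flat, monomials in $y$ are not zero-divisors
in $\cO(U)$. So~\eqref{equ:monomial} says that $\Jac/y^b$ and
$\sigma^*P_j/y^{a_j+c_j}$ are units, and that the functions $\sigma^*G/y^{c_j}$,
for $G$ in a finite generating set of $J_j$, generate the unit ideal. The
valuations of the former, and the least valuation of the latter, are therefore
finite and locally constant on $U(F)$. Hence every point of $\Omega$ lies in a
box.

Cover $\Omega$ by finitely many boxes and remove from each the union of its
predecessors. What remains is a compact open subset of a box, and so a finite
disjoint union of smaller boxes. Now~\eqref{equ:contribution}
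and~\eqref{equ:geometric} give the claim with a numerator in $\Q[\bT^{\pm1}]$.
This numerator is a polynomial, because $|\cI_A|\le1$ for $0<|T_j|\le1$.
\end{proof}

\subsection{A uniformity result}
When the monomialization is defined over $A$, the residue classes themselves
are boxes.

\begin{pro}\label{pro:uniformity}
Let $R$ be $\Z[1/u]$ or $\FF_p$, and let a system over $R$ have a
monomialization over $R$. There are quantifier-free formulae $\psi_{U,S}$, all
of the same arity, indexed by the charts $U$ and the subsets $S\subseteq[N]$,
such that for every $A$ admitting a homomorphism $R\to A$,
\[
\cI_A(\bT)=\sum_{U,S}|\psi_{U,S}(k)|\ q^{-N}\prod_{i\in S}
\frac{(q-1)\,\rho_i(q,\bT)}{1-\rho_i(q,\bT)} .
\]
\end{pro}

\begin{proof}
Since $\sigma$ is projective, $\Omega=\cY(A)$. Partition this set into the
fibers of reduction $\cY(A)\to\cY(k)$. Order the charts. Given $\xi\in\cY(k)$,
let $U$ be the first chart containing it, and let $S=\{i:y_i(\xi)=0\}$. The
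fiber over $\xi$ lies in $U(A)$. By Hensel's lemma, $y$ maps it bijectively onto
$\prod_i(\eta_i+\pi A)$, where $\eta_i\in A$ lifts $y_i(\xi)$.

The quotients considered in the previous proof are now defined over $R$, so they
take values in $A$ on $U(A)$. Units take unit values, and at each point one of
the generators of a unit ideal takes a unit value. Thus the fiber is a box with
$\lambda=1$ and $\kappa_0=\kappa_j=0$. By~\eqref{equ:contribution}
and~\eqref{equ:geometric}, it contributes
$q^{-N}\prod_{i\in S}(q-1)\rho_i/(1-\rho_i)$.

Embed all the charts as closed subschemes of one affine space $\Aff^g_R$ with
$g\geq1$. The points $\xi$ giving a fixed pair $(U,S)$ are cut out by the
equations of $U$, the equations of the complement in $U$ of the earlier charts,
and the conditions $y_i=0$ for $i\in S$ and $y_i\ne0$ for $i\notin S$. Written
with integer coefficients, these conditions form $\psi_{U,S}$.
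\end{proof}

\section{Quiver representations and \texorpdfstring{$p$}{p}-adic integrals}
\label{sec:proof}
Let $\bL$ be an admissible $A$-representation of $Q$ with rank vector $\bn$, let
$m\in\N$, and assume $\Real s_v>mn_v+d_v$ for all $v$. Then
$\zeta_{\bL^{\ast m}}(\bs)$ converges absolutely, by comparison with
$\prod_v\zi_{A^{mn_v+d_v}}(s_v)$.

\subsection{Rewriting the zeta function}
For a family $\bG=(\Gamma_v)_v$ of finite-index submodules
$\Gamma_v\le L_{v,2}$, set
\[
Z_v(\bG)=\{z\in L_{v,1}:\ f_e(z)\in\Gamma_{h(e)}
\text{ for all $e$ with }t(e)=v\}.
\]
This submodule has finite index in $L_{v,1}$ and does not depend on $m$.

\begin{lem}\label{lem:count}
With $\bG$ running over all such families,
\[
\zeta_{\bL^{\ast m}}(\bs)=\Bigl(\prod_{v}\zi_{A^{mn_v}}(s_v)\Bigr)
\sum_{\bG}\ \prod_{v}\,[L_{v,2}:\Gamma_v]^{mn_v-s_v}\,
[L_{v,1}:Z_v(\bG)]^{-ms_v}.
\]
\end{lem}

\begin{proof}
Given a finite-index submodule $\Lambda_v\le L_{v,1}^m\oplus L_{v,2}$, let $H_v$
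be its projection to $L_{v,1}^m$ and let $\Gamma_v=\Lambda_v\cap L_{v,2}$. The
index of $\Lambda_v$ is $[L_{v,1}^m:H_v]\,[L_{v,2}:\Gamma_v]$. The submodules
with given $H_v$ and $\Gamma_v$ correspond to the graphs of linear maps
$H_v\to L_{v,2}/\Gamma_v$, so there are $[L_{v,2}:\Gamma_v]^{mn_v}$ of them.

The family $(\Lambda_v)$ is a subrepresentation exactly when
$f_{e,i}(H_{t(e)})\le\Gamma_{h(e)}$ for all $e$ and $i$. This says that
$H_v\le Z_v(\bG)^m$ for all $v$. Since $Z_v(\bG)^m$ is free of rank $mn_v$,
\[
\sum_{H_v\le Z_v(\bG)^m}[L_{v,1}^m:H_v]^{-s_v}
=[L_{v,1}:Z_v(\bG)]^{-ms_v}\,\zi_{A^{mn_v}}(s_v).\qedhere
\]
\end{proof}

\subsection{Restatement as an integral}\label{sec:restatement}
Choose bases of all $L_{v,1}$ and $L_{v,2}$, and let $B_e$ be the matrix of
$f_e$, acting on columns. For each $v$, let $C_v$ be a $d_v\times d_v$ matrix of
indeterminates. Their $N=\sum_vd_v^2$ entries are our variables $x$. As $e$ runs
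over the edges with tail $v$, stack the matrices $B_e$ to form $B_v$, and let
$D_v$ be the block diagonal matrix with blocks $C_{h(e)}$. Both have
$\delta_v=\sum_{t(e)=v}d_{h(e)}$ rows. Define a system indexed by $[2]\times V$:
\begin{align*}
P_{1,v}&=\det C_v,& J_{1,v}&=(1),\\
P_{2,v}&=\det D_v,& J_{2,v}&=\bigl(\text{$\delta_v\times\delta_v$ minors of }
(D_v\,|\,B_v)\bigr).
\end{align*}
Empty determinants equal $1$. The polynomial $P$ is a product of generic
determinants, so it is non-zero over every field, as the definition of a system
requires.

The same formulae define a system over the polynomial ring $R_{\bn}$ over $\Z$
whose variables are the entries of the matrices $B_e$. The system of every
representation with rank vector $\bn$ is a specialization of this one. Let
$M_{\bn}$ be the bound that Lemma~\ref{lem:existence}(2) provides for $R_{\bn}$.

\begin{pro}\label{pro:integral}
Put $\gamma(X)=\prod_{v}\prod_{i=1}^{d_v}(1-X^{-i})$. Then
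\[
\zeta_{\bL^{\ast m}}(\bs)=\Bigl(\prod_{v}\zi_{A^{mn_v}}(s_v)\Bigr)
\frac{\cI_A(\bT)}{\gamma(q)},\qquad
T_{1,v}=q^{d_v+mn_v-s_v},\quad T_{2,v}=q^{-ms_v}.
\]
\end{pro}

\begin{proof}
Note that $|T_{1,v}|,|T_{2,v}|\le1$. A point $(C_v)_v\in A^N$ with $P\ne0$
determines the family $\bG$ with $\Gamma_v=C_vA^{d_v}$, and every family arises
in this way. By Smith normal form, if an $A$-matrix with $\delta$ rows has
finite cokernel, then the length of the cokernel is the least valuation of a
$\delta\times\delta$ minor. In particular,
$[L_{v,2}:\Gamma_v]=q^{\Phi_{1,v}}$. Next, $Z_v(\bG)$ is the kernel of the map
\[
L_{v,1}\xrightarrow{\ B_v\ }A^{\delta_v}/D_vA^{\delta_v},
\]
whose cokernel is that of the matrix $(D_v\,|\,B_v)$. The image thus has length
$\Phi_{2,v}$, and $[L_{v,1}:Z_v(\bG)]=q^{\Phi_{2,v}}$.

The points giving the same family as $(C_v)_v$ form the set
$\prod_vC_v\GL_{d_v}(A)$. As $\prod_v\GL_{d_v}(A)$ has measure $\gamma(q)$, this
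set has measure $\gamma(q)\prod_v[L_{v,2}:\Gamma_v]^{-d_v}$. Its contribution to
$\cI_A(\bT)$ is therefore $\gamma(q)$ times the summand indexed by $\bG$ in
Lemma~\ref{lem:count}.
\end{proof}

For $\mathcal H$ we have $N=1$, $\Phi_1=\ord x$, and $\Phi_2=2\ord x$. Hence
$\cI_A/\gamma(q)=(1-q^{-1}T_1T_2^2)^{-1}$, which
recovers~\eqref{equ:heisenberg}.

In general, the values of $\bT$ in Proposition~\ref{pro:integral} arise from the
substitution
\begin{equation}\label{equ:substitution}
T_{1,v}=X^{d_v}Y_0^{n_v}Y_{1,v},\qquad T_{2,v}=Y_{2,v}
\end{equation}
at $(X,Y_0,Y_{1,v},Y_{2,v})=(q,q^m,q^{-s_v},q^{-ms_v})$. This substitution is
independent of $m$. It turns each $1-\rho_i(X,\bT)$ into a non-zero factor of
the kind allowed in the denominator of a standard function, and $\gamma(X)$ is a
product of such factors.

\subsection{Proof of Theorem~\ref{thm:quiver.main}}
The system of a $\Z$-representation is defined over $\Z$. By
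Lemma~\ref{lem:existence}(1) it has a monomialization over $\Z[1/u]$ for some
$u\in\N$. Put $M=u+1$. If $\operatorname{char}k\ge M$, then $u$ is a unit of
$A$. Propositions~\ref{pro:uniformity} and~\ref{pro:integral} now give the
required identity, with the formulae $\psi_{U,S}$ and the standard functions
obtained by substituting~\eqref{equ:substitution} into
\[
\frac{X^{-N}}{\gamma(X)}\prod_{i\in S}
\frac{(X-1)\,\rho_i(X,\bT)}{1-\rho_i(X,\bT)} .
\]

For the last assertion, it remains to treat the rings $A$ of characteristic $p$
for the finitely many primes $p$ with $M_{\bn}\le p<M$. By the choice of
$M_{\bn}$, the system has a monomialization over $\FF_p$, so the same argument
gives one expression valid for all $A$ of characteristic $p$. Add the condition
$p=0$ to its formulae, add the condition $u!\ne0$ to the formulae found above,
and sum all the expressions. Dummy variables set equal to zero make the arities
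agree.\qed

\subsection{Proof of Theorem~\ref{thm:quiver.local}}
The entries of the matrices $B_e$ define a homomorphism $R_{\bn}\to F$. By the
choice of $M_{\bn}$, the system of $\bL$ has a monomialization over $F$.
Proposition~\ref{pro:rationality} writes $\cI_A$ as an element of $\Q[\bT]$
divided by a product of factors $1-\rho_i(q,\bT)$. Replace $q$ by $X$ in these
factors, divide by $\gamma(X)$, and substitute~\eqref{equ:substitution}. The
result is a standard function $W_{\bL}$, which has the required property by
Proposition~\ref{pro:integral}.\qed

\medskip
By Remark~\ref{rem:dictionary}, Theorems~\ref{thm:local} and~\ref{thm:main}
follow.

\begin{rem}\label{rem:counterexample}
The bound $M$ in Theorem~\ref{thm:quiver.main} must be allowed to depend on
$\bL$. Let $Q$ have one vertex and one loop, let $L_1=L_2=\Z$, and let
$f\colon L_1\to L_2$ be multiplication by a prime $p$. Taking $m=1$ and
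$\Gamma=\pi^jA$ in Lemma~\ref{lem:count} gives
\[
\frac{\zeta_{\bL\otimes A}(s)}{\zi_A(s)}
=\sum_{j\ge0}q^{\,j(1-s)-s\max(j-\ord p,\,0)} .
\]
The coefficient of $q^{-2s}$ is $0$ for $A=\Z_p$, but it is $p^2$ for
$A=\Z_p[\sqrt p\,]$. Both rings have residue field $\FF_p$, whereas the
expression in Theorem~\ref{thm:quiver.main} depends on $A$ only through $k$.
Hence $M>p$, although $Q$ and $\bn$ are the same for all $p$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} T.~Bauer and M.~M.~Schein, \emph{Ideal growth in amalgamated powers
of nilpotent rings of class two and zeta functions of quiver representations},
arXiv:2202.10865. Statement numbers refer to the arXiv version.

\bibitem{BDOP} M.~N.~Berman, J.~Derakhshan, U.~Onn, and P.~Paajanen,
\emph{Uniform cell decomposition with applications to Chevalley groups},
J. London Math. Soc. (2) \textbf{87} (2013), 586--606.

\bibitem{BGS} M.~N.~Berman, I.~Glazer, and M.~M.~Schein, \emph{Pro-isomorphic
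zeta functions of nilpotent groups and Lie rings under base extension},
arXiv:2007.06439.

\bibitem{BGMW} E.~Bierstone, D.~Grigoriev, P.~Milman, and J.~W{\l}odarczyk,
\emph{Effective Hironaka resolution and its complexity (with appendix on
applications in positive characteristic)}, arXiv:1206.3090.

\bibitem{BR} C.~J.~Bushnell and I.~Reiner, \emph{Zeta functions of arithmetic
orders and Solomon's conjectures}, Math. Z. \textbf{173} (1980), 135--161.

\bibitem{CL} R.~Cluckers and E.~Leenknegt, \emph{Rectilinearization of
semi-algebraic $p$-adic sets and Denef's rationality of Poincar\'e series},
J. Number Theory \textbf{128} (2008), 2185--2197.

\bibitem{Den} J.~Denef, \emph{On the degree of Igusa's local zeta function},
Amer. J. Math. \textbf{109} (1987), 991--1008.

\bibitem{dSG} M.~du~Sautoy and F.~Grunewald, \emph{Analytic properties of zeta
functions and subgroup growth}, Ann. of Math. (2) \textbf{152} (2000), 793--833.

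\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 3 and 4, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{28} (1966) and \textbf{32} (1967).

\bibitem{GSS} F.~J.~Grunewald, D.~Segal, and G.~C.~Smith, \emph{Subgroups of
finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic
variety over a field of characteristic zero. I, II}, Ann. of Math. (2)
\textbf{79} (1964), 109--326.

\bibitem{HMR} E.~Hrushovski, B.~Martin, and S.~Rideau, \emph{Definable
equivalence relations and zeta functions of groups}, with an appendix by
R.~Cluckers, J. Eur. Math. Soc. \textbf{20} (2018), 2467--2537.

\bibitem{Igu} J.-I.~Igusa, \emph{An introduction to the theory of local zeta
functions}, AMS/IP Stud. Adv. Math. 14, Amer. Math. Soc., 2000.

\bibitem{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities},
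Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{LV} S.~Lee and C.~Voll, \emph{Zeta functions of integral nilpotent
quiver representations}, Int. Math. Res. Not. IMRN; arXiv:2006.12346.

\bibitem{Ngu} K.~H.~Nguyen, \emph{Uniform rationality of Poincar\'e series of
$p$-adic equivalence relations and Igusa's conjecture on exponential sums},
arXiv:1903.06738.

\bibitem{Ros} T.~Rossmann, \emph{The average size of the kernel of a matrix and
orbits of linear groups}, arXiv:1704.02668.

\bibitem{VZG} W.~Veys and W.~A.~Z\'u\~niga-Galindo, \emph{Zeta functions for
analytic mappings, log-principalization of ideals, and Newton polyhedra},
Trans. Amer. Math. Soc. \textbf{360} (2008), 2205--2227.

\bibitem{Voll} C.~Voll, \emph{Functional equations for zeta functions of groups
and rings}, Ann. of Math. (2) \textbf{172} (2010), 1181--1218.

\end{thebibliography}

\end{document}
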